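\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\sn}{\widetilde{S}_n}
\newcommand{\fl}{\hat{Fl}}
\newcommand{\gr}{\hat{Gr}}
\newcommand{\asp}{\tilde{\mathfrak{S}}}

\title{A short construction of the affine Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~J.~Lee showed that the Schubert classes of the affine flag variety of
$SL(n)$ are represented by polynomials which are characterized by explicit
divided difference operators. We give a short proof of this theorem. It rests
on one identity among the Schubert classes of the elements
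$s_{a+m-1}\cdots s_{a+1}s_a$, which follows from the Leibniz rule by induction
on $m$. The logarithm of this identity gives Lee's operators. The proof needs
no Fomin-Kirillov algebra, Pieri rule, or equivariant localization.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of Schubert calculus is to represent Schubert classes by
polynomials. For the flag variety, the divided difference operators of
Bernstein, Gelfand, Gelfand \cite{BGG73} and Demazure \cite{Dem74} determine the
Schubert classes recursively, and the Schubert polynomials of Lascoux and
Sch\"utzenberger \cite{LS82} solve the recursion. Kostant and Kumar \cite{KK86}
extended the operators to all Kac-Moody flag varieties. The cohomology of an
affine flag variety is in general not generated by divisors, so to obtain
polynomials one must find how the operators act on the remaining generators.
Lee \cite{Lee19} did this for $SL(n)$, and the purpose of this paper is to give a
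short proof of his theorem.

Fix $n\geq 2$. Let $\fl$, $\gr$ and $Fl_n$ be the affine flag variety, the
affine Grassmannian and the flag variety of $SL(n)$. Cohomology has rational
coefficients and is graded by half the topological degree. The Schubert classes
$\xi^w\in H^*(\fl)$ are indexed by the affine symmetric group $\sn$. Put
\[
R_n=\Q[p_1,\ldots,p_{n-1}]\otimes_\Q R_{Fl_n},\qquad
R_{Fl_n}=\Q[x_1,\ldots,x_n]/(e_1,\ldots,e_n),
\]
where the $e_j$ are the elementary symmetric polynomials, $\deg p_m=m$ and
$\deg x_i=1$. The subscript of $x_i$ is read modulo $n$. The K\"unneth formula,
combined with the standard presentations of $H^*(\gr)$ and $H^*(Fl_n)$, gives an
isomorphism of graded algebras
\[
\Psi:R_n\longrightarrow H^*(\fl),
\]
which we recall in Section \ref{flag}. Lee's operators on $R_n$ are the
following.

\begin{definition}\label{ddo}
For $i\in\Zn$, let $s_i$ be the automorphism of the polynomial ring
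$\Q[p_1,\ldots,p_{n-1},x_1,\ldots,x_n]$ which exchanges $x_i$ and $x_{i+1}$,
fixes the other $x_j$, and satisfies
\[
s_i(p_m)=p_m\quad(i\neq0),\qquad s_0(p_m)=p_m+x_1^m-x_0^m.
\]
Let $\partial_i=(1-s_i)/(x_i-x_{i+1})$.
\end{definition}

The division is possible because $s_i$ is the identity modulo $x_i-x_{i+1}$.
Both operators commute with multiplication by each $e_j$, so they descend to
$R_n$. There they satisfy, and are determined by, the rules
\begin{gather}
\partial_i(fg)=\partial_i(f)\,g+s_i(f)\,\partial_i(g),\qquad
s_i=1-(x_i-x_{i+1})\partial_i,\label{leibR}\\
\partial_i(x_j)=\delta_{i,j}-\delta_{i+1,j},\qquad
\partial_i(p_m)=\delta_{i,0}\sum_{j=0}^{m-1}x_0^jx_1^{m-1-j}.\label{genR}
\end{gather}
These are the rules of \cite[Definition 1.1]{Lee19}, where $\delta_{i+1,j}$ is
misprinted as $\delta_{i,j+1}$ in the arXiv version. The main theorem is the
following.

\begin{thm}[{Lee \cite[Theorem 1.2]{Lee19}}]\label{main}
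There is exactly one family $(\asp_w)_{w\in\sn}$ in $R_n$ such that
$\asp_{id}=1$, each $\asp_w$ is homogeneous of degree $\ell(w)$, and for all
$i\in\Zn$,
\[
\partial_i\asp_w=\begin{cases}\asp_{ws_i}&\text{if }\ell(ws_i)=\ell(w)-1,\\
0&\text{otherwise.}\end{cases}
\]
This family satisfies $\Psi(\asp_w)=\xi^w$ for every $w$.
\end{thm}

The elements $\asp_w$ are the \emph{affine Schubert polynomials}. Lee's proof
constructs an affine Fomin-Kirillov algebra, defines elements of it as signed
sums over labeled trees, and identifies their action on homology by means of the
affine Pieri rule and the operators of Berg, Saliola and Serrano. A second
approach to these polynomials is the coproduct formula of Lam, Lee and Shimozono
\cite{LLS19}, which holds in all types and is proved with equivariant
localization and the Peterson subalgebra. In a related direction, Anderson
\cite{And21,And23} obtains presentations of the equivariant cohomology of $\gr$
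and $\fl$ by embedding them in the Sato Grassmannian and flag variety.

We work entirely in the ordinary cohomology of $\fl$. For $a\in\Zn$, put
\begin{equation}\label{XG}
X_a=\xi^{s_a}-\xi^{s_{a-1}},\qquad
G_a=1+\sum_{m\geq1}\xi^{s_{a+m-1}\cdots s_{a+1}s_a}\,t^m\in H^*(\fl)[[t]].
\end{equation}
The advantage of considering all $n$ series at once is that a divided difference
sends $G_a$ either to $tG_{a+1}$ or to zero. A short induction then gives
\[
(1-X_at)\,G_a=G_{a-1},
\]
and the logarithm of this identity yields the rules \eqref{genR}.

The identity itself should not be regarded as new. It is an instance of the
Chevalley formula. It is also the periodic version of the recursion for the
complete symmetric functions in $\ldots,x_{a-1},x_a$ in back stable Schubert
calculus \cite{LLS21}, and of the Whitney formula for the tautological bundles in
\cite{And21}. Its logarithm corresponds to a relation in the affine
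Fomin-Kirillov algebra \cite[Theorem 4.9]{Lee19}, and the idea of computing
$\partial_0(p_m)$ by moving to a neighboring index comes from
\cite[Section 7]{Lee19}. Our contribution is the observation that this
computation can be made directly on Schubert classes, where it needs only the
Leibniz rule. No result of \cite{Lee19,LLS19,LLS21,And21,And23} is used.

Section 2 collects the standard facts we need. Section 3 proves the identity
above, and Section 4 uses it to match the divided difference operators on $R_n$
with those on $H^*(\fl)$. In Section 5 we deduce Theorem \ref{main} and give
examples. Section 6, which is not needed for the proof, shows that the method
also reproves the presentation $H^*(\fl)\cong R_n$.

\section{Preliminaries}

\subsection{Affine symmetric group}\label{group}
The group $\sn$ is the Coxeter group of type $\tilde A_{n-1}$, with generators
$s_i$ for $i\in\Zn$ and length function $\ell$. For $n=2$ it is the infinite
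dihedral group. The generators $s_1,\ldots,s_{n-1}$ generate $S_n$. For
$a\in\Zn$ and $m\geq1$, put
\[
c(a,m)=s_{a+m-1}\cdots s_{a+1}s_a,\qquad c(a,0)=id.
\]
No Coxeter relation applies to this word. Indeed, for $n\geq3$ adjacent letters
do not commute and there is no factor $s_is_js_i$, while for $n=2$ adjacent
letters are distinct and there are no braid relations. By the word property of
Coxeter groups \cite[Theorem 3.3.1]{BB05}, the word is reduced and is the only
reduced word of $c(a,m)$. Hence for $m\geq1$ the only right descent of $c(a,m)$
is $s_a$, and
\[
c(a,m)\,s_a=c(a+1,m-1).
\]

\subsection{Affine flag varieties and affine Grassmannians}\label{flag}
The classes $\xi^w$ form the basis of $H^*(\fl)$ dual to the classes of the
Schubert varieties, and $\deg\xi^w=\ell(w)$. Let $K=SU(n)$, let $T_{\mathbb R}$
be its diagonal torus, and let $LK$ and $\Omega K$ be the groups of free and
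based loops. Up to homotopy, $\fl=LK/T_{\mathbb R}$ and $\gr=LK/K\cong\Omega K$
\cite[Chapter 8]{PS86}. The projection $q:\fl\to\gr$ and the evaluation
$ev:\fl\to K/T_{\mathbb R}=Fl_n$ at the base point of the circle identify
$LK/T_{\mathbb R}$ with $\Omega K\times Fl_n$. The isomorphism in Theorem
\ref{main} is
\[
\Psi(f\otimes g)=q^*(\gamma(f))\cdot ev^*(\beta(g)).
\]
Here $\beta:R_{Fl_n}\to H^*(Fl_n)$ is Borel's isomorphism, which sends
$x_1+\cdots+x_i$ to the Schubert class of $s_i$ for $1\leq i<n$. The map
$\gamma:\Q[p_1,\ldots,p_{n-1}]\to H^*(\gr)$ is Bott's isomorphism \cite{Bot58} in
the normalization of Lam \cite{Lam08}, under which affine Schur functions
correspond to Schubert classes. The affine Schur function of $c(0,m)$ for $m<n$
is the complete symmetric function $h_m$, defined by
\[
1+\sum_{m=1}^{n-1}h_mt^m\equiv
\exp\Big(\sum_{m=1}^{n-1}p_m\frac{t^m}{m}\Big)\pmod{t^n}.
\]

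We use only the following two facts about the values of $\Psi$:
\begin{align}
\Psi(h_m)&=\xi^{c(0,m)}&&(1\leq m<n),\label{psih}\\
\Psi(x_a)&\in X_a+\Q\,\xi^{s_0}&&(a\in\Zn).\label{psix}
\end{align}
The first is the normalization of $\gamma$ on generators, since $q^*$ sends a
Schubert class to the Schubert class of the minimal coset representative. For
the second, let $\iota:Fl_n\to\fl$ be the inclusion of the constant loops. The
pullback $\iota^*\xi^w$ is the Schubert class of $w$ in $H^*(Fl_n)$ if
$w\in S_n$, and is zero otherwise. Since $ev\circ\iota$ is the identity, we have
$\iota^*\Psi(x_a)=\beta(x_a)=\iota^*X_a$. The kernel of $\iota^*$ in degree one
is $\Q\,\xi^{s_0}$, which gives \eqref{psix}.

\subsection{The operators of Kostant and Kumar}
For $i\in\Zn$, define a linear operator on $H^*(\fl)$ by
\begin{equation}\label{kk}
\partial_i\xi^w=\begin{cases}\xi^{ws_i}&\text{if }\ell(ws_i)=\ell(w)-1,\\
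0&\text{otherwise.}\end{cases}
\end{equation}
The class of the $i$-th simple root is
$\alpha_i=2\xi^{s_i}-\xi^{s_{i-1}}-\xi^{s_{i+1}}=X_i-X_{i+1}$. As on every
Kac-Moody flag variety, the Leibniz rule holds (see \cite{KK86} and
\cite[Chapter XI]{Kum02}):
\begin{equation}\label{leibH}
\partial_i(fg)=\partial_i(f)\,g+s_i(f)\,\partial_i(g),
\qquad\text{where } s_i=1-(X_i-X_{i+1})\partial_i.
\end{equation}
In particular, the kernel of $\partial_i$ is a subalgebra.

We recall that \eqref{leibH} is a general fact about $\mathbb P^1$-bundles. One
has $\partial_i=\pi_i^*\pi_{i*}$, where $\pi_i$ is the $\mathbb P^1$-bundle from
$\fl$ to the partial flag variety of the $i$-th minimal parabolic subgroup. The
relative tangent bundle has first Chern class $\alpha_i$, so $\alpha_i^2$ comes
from the base. Every class is uniquely $u+v\alpha_i$ with $u,v$ coming from the
base. Then $\partial_i(u+v\alpha_i)=2v$ and $s_i(u+v\alpha_i)=u-v\alpha_i$, and
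\eqref{leibH} follows by multiplying out.

\begin{lem}\label{vanish}
A homogeneous class $f\in H^*(\fl)$ of positive degree with $\partial_if=0$ for
all $i$ is zero.
\end{lem}

\begin{proof}
Every $w\neq id$ has a right descent $s_i$. By \eqref{kk}, the coefficient of
$\xi^w$ in $f$ equals the coefficient of $\xi^{ws_i}$ in $\partial_if$.
\end{proof}

\section{Relations between Schubert classes}

Let $\partial_i$ and $s_i$ act on $H^*(\fl)[[t]]$ coefficientwise. By
\eqref{kk} and Section \ref{group}, the elements \eqref{XG} satisfy
\begin{equation}\label{dXG}
\partial_iX_a=\delta_{i,a}-\delta_{i+1,a},\qquad
\partial_iG_a=\delta_{i,a}\,t\,G_{a+1}.
\end{equation}
In particular $s_aX_a=X_{a+1}$.

\begin{thm}\label{key}
For all $a\in\Zn$, we have $(1-X_at)\,G_a=G_{a-1}$.
\end{thm}

\begin{proof}
Put $D_a=(1-X_at)G_a-G_{a-1}$. By \eqref{leibH} and \eqref{dXG},
\begin{align*}
\partial_aD_a&=-tG_a+(1-X_{a+1}t)\,tG_{a+1}=tD_{a+1},\\
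\partial_{a-1}D_a&=tG_a-tG_a=0,
\end{align*}
and $\partial_iD_a=0$ for all other $i$. The coefficient $D_{a,m}$ of $t^m$ in
$D_a$ is homogeneous of degree $m$, and $D_{a,0}=0$. For $m\geq1$ we have shown
that $\partial_iD_{a,m}=\delta_{i,a}D_{a+1,m-1}$. By Lemma \ref{vanish} and
induction on $m$, for all $a$ simultaneously, every $D_{a,m}$ is zero.
\end{proof}

Define classes $P_{a,m}\in H^*(\fl)$ of degree $m$ by
\[
\log G_a=\sum_{m\geq1}P_{a,m}\frac{t^m}{m}.
\]

\begin{cor}\label{power}
For $m\geq1$ and $a,i\in\Zn$, we have
\begin{enumerate}
\item[(a)] $\partial_iP_{a,m}=0$ if $i\neq a$;
\item[(b)] $P_{a,m}=P_{a-1,m}+X_a^m$;
\item[(c)] $X_1^m+\cdots+X_n^m=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The class $P_{a,m}$ is a polynomial in the coefficients of $G_a$, and these lie
in the subalgebra $\ker\partial_i$ when $i\neq a$. This proves (a). Part (b) is
the logarithm of Theorem \ref{key}, and (c) is the sum of (b) over $a\in\Zn$.
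\end{proof}

\section{Divided difference operators}

By Corollary \ref{power}(c) and Newton's identities, $e_j(X_1,\ldots,X_n)=0$ for
$1\leq j\leq n$. Hence there is a homomorphism of graded algebras
\[
\Phi:R_n\longrightarrow H^*(\fl),\qquad \Phi(x_a)=X_a,\quad\Phi(p_m)=P_{0,m}.
\]

\begin{thm}\label{commute}
For all $i\in\Zn$, we have $\partial_i\Phi=\Phi\,\partial_i$.
\end{thm}

\begin{proof}
Fix $i$, and let $S$ be the set of $f\in R_n$ with
$\partial_i\Phi(f)=\Phi(\partial_if)$. Comparing \eqref{leibR} with
\eqref{leibH}, we see first that $s_i\Phi(f)=\Phi(s_if)$ for $f\in S$, and then
that $S$ is a subalgebra. It contains every $x_a$ by \eqref{genR} and
\eqref{dXG}. If $i\neq0$, it contains every $p_m$ by Corollary \ref{power}(a).
If $i=0$, then Corollary \ref{power}(a),(b) and the fact that $x_0^m\in S$ give
\[
\partial_0P_{0,m}=\partial_0(P_{-1,m}+X_0^m)=\partial_0(X_0^m)
=\Phi(\partial_0x_0^m)=\Phi\Big(\sum_{j=0}^{m-1}x_0^jx_1^{m-1-j}\Big).
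\]
So $p_m\in S$ in this case as well, and $S=R_n$.
\end{proof}

\begin{lem}\label{same}
We have $\Phi=\Psi$.
\end{lem}

\begin{proof}
By \eqref{psih}, $\Psi$ sends $1+h_1t+\cdots+h_{n-1}t^{n-1}$ to $G_0$ modulo
$t^n$. Taking logarithms gives $\Psi(p_m)=P_{0,m}$ for $m<n$. In particular
$\Psi(p_1)=\xi^{s_0}$, so by \eqref{psix} there are $r_a\in\Q$ with
$X_a=\Psi(x_a+r_ap_1)$. Since $\Psi$ is injective, Corollary \ref{power}(c) with
$m=2$ gives
\[
\sum_{a\in\Zn}(x_a+r_ap_1)^2=0\quad\text{in }R_n.
\]
Setting every $x_a$ to zero, we get $\sum_ar_a^2=0$. Thus every $r_a$ is zero,
and $\Psi(x_a)=X_a$.
\end{proof}

The formula $\Psi(x_a)=X_a$ is also proved, by other methods, by Mare and
Mihalcea \cite{MM14} in all types and in \cite[Theorem 2.2]{Lee19}.

\section{Affine Schubert polynomials}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{commute} and Lemma \ref{same}, the isomorphism $\Psi$ commutes
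with every $\partial_i$. By \eqref{kk}, the elements $\asp_w=\Psi^{-1}(\xi^w)$
therefore have all the required properties.

Let $(\asp'_w)$ be another family as in the theorem. We show $\asp'_w=\asp_w$ by
induction on $\ell(w)$, the case $w=id$ being given. For $w\neq id$, the class
$\Psi(\asp'_w-\asp_w)$ is homogeneous of positive degree, and every $\partial_i$
kills it by the induction hypothesis. It is zero by Lemma \ref{vanish}.
\end{proof}

\subsection{Examples}
Since $x_a^n=0$ in $R_{Fl_n}$, Corollary \ref{power}(b) shows that $P_{a,m}$ is
independent of $a$ when $m\geq n$. It is then killed by every $\partial_i$, so it
is zero. Theorem \ref{key} now gives, for $0\leq a<n$,
\[
\sum_{m\geq0}\asp_{c(a,m)}t^m
=\exp\Big(\sum_{m=1}^{n-1}p_m\frac{t^m}{m}\Big)\prod_{j=1}^a\frac1{1-x_jt}.
\]
For $n=2$, every element of $\sn$ has the form $c(a,m)$, and for $m\geq1$ we get
\[
\asp_{c(0,m)}=\frac{p_1^m}{m!},\qquad
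\asp_{c(1,m)}=\frac{p_1^m}{m!}+\frac{p_1^{m-1}}{(m-1)!}\,x_1.
\]
For $n=3$ we get, for instance,
$\asp_{s_2s_1}=\frac12(p_1^2+p_2)+p_1x_1+x_1^2$, in agreement with
\cite[Section 7.1]{Lee19}.

\section{Concluding remark}

We took the isomorphism $\Psi$ as given, because it is part of the statement of
Theorem \ref{main}. However, the construction of $\Phi$ and the proof of Theorem
\ref{commute} do not involve $\Psi$, and one can see directly that $\Phi$ is
bijective. The only further input about $\sn$ is Bott's formula
\cite[Section 7.1]{BB05}:
\begin{equation}\label{bott}
\sum_{w\in\sn}z^{\ell(w)}
=\prod_{m=1}^{n-1}\frac1{1-z^m}\,\prod_{j=1}^{n}\frac{1-z^j}{1-z}.
\end{equation}

\begin{prop}\label{bij}
The map $\Phi$ is bijective.
\end{prop}

\begin{proof}[Proof without $\Psi$]
We first show that an element $f\in R_n$ killed by every $\partial_i$ is
constant. By \eqref{leibR}, $f$ is $S_n$-invariant. Averaging a lift shows that
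the $S_n$-invariants of $R_{Fl_n}$ are the constants, so
$f\in\Q[p_1,\ldots,p_{n-1}]$. Suppose that $f$ is not constant, and let $m$ be
the least index such that $p_m$ occurs in $f$. Taylor's formula, applied to the
substitution $p_j\mapsto p_j+x_1^j-x_0^j$ in the polynomial ring, gives
\[
\partial_0f=\frac{\partial f}{\partial p_m}\sum_{j=0}^{m-1}x_0^jx_1^{m-1-j}
+(\text{terms of degree at least $m$ in the $x_a$}).
\]
The sum over $j$ is nonzero in $R_{Fl_n}$. Indeed, a permutation of the variables
turns it into $\sum_jx_1^jx_2^{m-1-j}$, and since $m-1\leq n-2$, this is a sum of
distinct elements of the standard basis
$\{x_1^{b_1}\cdots x_n^{b_n}\mid 0\leq b_i\leq n-i\}$. Hence $\partial_0f\neq0$,
a contradiction.

By Theorem \ref{commute}, a nonzero homogeneous element of least degree in
$\ker\Phi$ would be killed by every $\partial_i$. It would then be a nonzero
constant, which is impossible. So $\Phi$ is injective. The two sides of
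\eqref{bott} are the Hilbert series of $H^*(\fl)$ and $R_n$, so $\Phi$ is
bijective.
\end{proof}

The argument of Section 5 therefore applies with $\Phi$ in place of $\Psi$. Thus
the existence and uniqueness of the affine Schubert polynomials, and the fact
that they multiply like Schubert classes, depend neither on loop groups nor on
the results of \cite{Bot58,Lam08}. Those results serve only to recognize $\Phi$
as the customary isomorphism.

\end{document}
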